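# FIELD-INDUCED DECOUPLING OF LAYERED SUPERCONDUCTING FILMS WITH THREE OR MORE LAYERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Lawrence-Doniach model for an extreme type-II film of $N\ge3$ weakly Josephson-coupled layers is studied in parallel magnetic field. We prove that the field decouples the layers below the zero-field decoupling temperature $T_*$. The result holds for $T_*/3<T<T_*$ if $N=3$, and for $T_*/2<T<T_*$ if $N\ge4$. It covers all fields from the Josephson cross-over scale, up to an arbitrarily small loss in the exponent, to a scale set by the short-distance cutoff. In this range all $N$ phases are massless and Gaussian at long wavelength, and neighboring rows of Josephson vortices slide freely. The order parameter that detects this sliding remains finite in zero field. The conjecture that every finite stack shows only the cross-over of a double layer is therefore false. The proof is a convergent renormalization group that keeps the full translation symmetry of the lattice.

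PACS Indices: 74.20.De, 74.25.Uv, 64.60.ae, 05.50.+q

## I. Introduction

Highly anisotropic superconductors are described by the Lawrence-Doniach (LD) model, a stack of two-dimensional layers joined by Josephson tunneling.$^{1,2}$ A magnetic field parallel to the layers enters as rows of Josephson vortices and makes the tunneling energy oscillate in space. Can such a field remove the coupling between layers altogether?

In zero field, weakly coupled layers without pancake vortices decouple at $k_BT_*=4\pi J_\parallel$, where $J_\parallel$ is the in-plane phase rigidity.$^{3,4}$ Efetov proposed that a strong parallel field decouples them at lower temperatures too.$^5$ Mikheev and Kolomeisky$^6$ and Korshunov and Larkin$^7$ found instead that coupling survives as long as the layers superconduct. The reason is that higher orders generate couplings among several layers that do not oscillate. Sondhi and Yang$^8$ gave the general power counting for such terms in the context of sliding phases.$^9$ These analyses are perturbative, and simulations have not settled the matter. A decoupled phase has been reported in the frustrated $XY$ model,$^{10}$ while other work questions the perturbative prediction of sliding phases.$^{11}$

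Thin films were taken up by Rodriguez.$^{12}$ He found that a double layer shows only a cross-over, at a field $B_*^\parallel\sim\Phi_0/\lambda_Jd$, where $\lambda_J$ is the renormalized Josephson length and $d$ is the layer spacing. He then argued that the decoupling temperature is independent of field for any finite $N$, the double layer being the weakest link. Later work treated the double layer by a fermion analogy$^{13}$ and by renormalization and simulation.$^{14}$ A mean-field treatment of $N$ layers gave a vortex lattice with no resistance to shear at high field.$^{13}$

In this paper we settle the question for the LD film of ref. 12, with no truncation of the perturbation series. We prove that for every $N\ge3$ the layers are decoupled at high field throughout a range of temperature below $T_*$. The lower end of this range is the one suggested by the power counting of refs. 7 and 8. What is new is the proof that the decoupled phase exists, together with an explicit range of fields that reaches down essentially to $B_*^\parallel$. We also derive the accepted zero-field coupling for the same order parameter, so that both sides of the transition are established in one model.

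The method descends from the rigorous theory of the Kosterlitz-Thouless phase,$^{15}$ and in particular from the polymer renormalization group.$^{16,17}$ Those results concern one field at temperatures where the cosine is irrelevant. Recent results on tilted interfaces$^{18}$ also concern one field. Here there are $N$ fields, and the cosine is relevant by power counting, so its oscillation must be exploited at every scale. Fixed blocks would break translation symmetry and create spurious resonances. We therefore average over the positions of the blocks.

Section II defines the model and states the result. Section III constructs the renormalization step, and section IV applies it at high field and at zero field. Physical consequences are drawn in section V, and limitations are discussed in section VI.

## II. Lawrence-Doniach Model

Let $\Lambda$ be a periodic square lattice of side $W$, in units of the lattice constant $a$. Let $\theta=(\theta_1,\dots,\theta_N)$ be the real-valued phases of the layers. The LD energy, Eq. (12) of ref. 12, is

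$$\frac{E_{\rm LD}}{k_BT}=\sum_{x\in\Lambda}\Big[\frac{|\nabla\theta(x)|^2}{2\tau}-V(x,\theta)\Big],\qquad V=z\sum_{l=1}^{N-1}\cos[\theta_{l+1}(x)-\theta_l(x)+bx_1].\tag{1}$$

Here $\nabla$ is the forward difference, $\tau=k_BT/J_\parallel$, $z$ is twice the fluxon fugacity, and $b=2\pi B_\parallel da/\Phi_0$. We require $bW\in2\pi\mathbb Z$, so that each gap holds $bW/2\pi$ Josephson vortices. The spatial averages $\bar\theta_l$ are integrated modulo $2\pi$. We write

$$\Delta=\tau/2\pi=2T/T_* .$$

The vortex row between layers $l$ and $l+1$ has mean displacement $-(\bar\theta_{l+1}-\bar\theta_l)/b$. Registry between two neighboring rows is thus measured by

$$\Psi=\langle\cos(\bar\theta_{l+1}-2\bar\theta_l+\bar\theta_{l-1})\rangle,\qquad 1<l<N.\tag{2}$$

No symmetry forces $\Psi$ to vanish in a field. It has no analog in a double layer.

The interaction generates terms $e^{iq\cdot\theta+ibp(q)x_1}$, with integer charges obeying $\sum_lq_l=0$ and with $p(q)=\sum_llq_l$. Their scaling dimension is $\Delta|q|^2/2$. We call $q$ *elementary* if $|q|^2=2$, in which case $1\le|p(q)|\le N-1$. Every other nonzero charge has $|q|^2\ge2\nu$, where

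$$\nu=3\quad(N=3),\qquad\nu=2\quad(N\ge4).$$

These minima are attained by $(1,-2,1)$ and $(1,-1,-1,1)$, both of which have $p=0$. Hence for $T>T_*/\nu$, that is $\nu\Delta>2$, every relevant charge oscillates.

For a real symmetric $2N\times2N$ matrix $s$ acting on $\nabla\theta$, define $H_s=\nabla^*(\tau^{-1}+s)\nabla$. Its inverse is taken on fields of zero mean.

**Theorem.** *Let $N\ge3$ and $T_*/\nu<T<T_*$.*

*(i) Fix $\delta>0$ and a sufficiently small $\eta>0$. There is a $c>0$ such that, whenever*

$$0<b\le\pi/N,\qquad 0\le z\le c\,b^{\,2-\Delta+4\eta},\tag{3}$$

*and $W$ is large, some $s$ with $|s|\le\delta/\tau$ satisfies*

$$\big\langle e^{\,iq\cdot\bar\theta+(f,\theta)}\big\rangle=e^{\frac12(f,H_s^{-1}f)}\big[\delta_{q,0}+O(W^{-\eta})\big].\tag{4}$$

*Here $q\in\mathbb Z^N$ and $f(x)=W^{-2}f_0(x/W)$, where $f_0$ is any $\mathbb R^N$-valued trigonometric polynomial of zero mean on the unit torus. The matrix $s$ may depend on $W$, $b$ and $z$, but not on $q$ or $f_0$. The error is uniform in $b$ and $z$. In particular, $\Psi=O(W^{-\eta})$.*

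*(ii) If $b=0$ and $z>0$, then $\liminf_{W\to\infty}\Psi>0$.*

## III. Renormalization

We fix $7\eta<\min(\nu\Delta-2,\,2-\Delta,\,\Delta,\,1)$, and decrease $\delta$ so that $\delta\le\frac12$ and $\Delta\delta\le\eta/2$. We then choose a large even integer $L$, and finally a small $\epsilon$. Constants $C$ depend only on $N$ and $T$, while constants $C_L$ may also depend on $L$. Distances on $\Lambda$ are in the maximum norm, and $M$ is the largest integer with $8L^M\le W$.

### A. Gaussian Fluctuations

The operator $H=H_s$ has range one. Its Fourier transform lies between $(1\pm\delta)\hat k^2/\tau$, where $\hat k^2=\sum_\mu4\sin^2(k_\mu/2)$.

We slice $H^{-1}$ following Bauerschmidt.$^{19}$ Take an even Schwartz function $h\ge0$ with Fourier transform supported in $[-1,1]$ and with $\int_0^\infty th(t)\,dt=1$. Set

$$P_t\big(4\sin^2(\xi/2)\big)=\sum_{n\in\mathbb Z}h\big(t(\xi-2\pi n)\big).$$

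By Poisson summation, $P_t$ is a polynomial of degree at most $t$. For $0<\omega\le4$ and any $r$,

$$\int_0^\infty tP_t(\omega)\,dt=\frac1\omega,\qquad0\le tP_t(\omega)\le C_r(1+t)(1+t^2\omega)^{-r}.$$

Therefore

$$\Gamma[t,t']=\frac\tau4\int_t^{t'}\sigma P_\sigma(\tau H/4)\,d\sigma$$

is a covariance of range at most $t'$, and $\Gamma[0,\infty]=H^{-1}$. The mode $k=0$ is omitted when $t'=\infty$. With $t_+=\max(t,1)$, we have for $k\ne0$

$$\hat\Gamma(k)\le C_rk^{-2}(1+t_+^2k^2)^{-r},\qquad0\le\hat H(k)^{-1}-\hat\Gamma(k)\le C(t_+^2+t'^{-2}k^{-4}).$$

These give, for $1\le p\le10$,

$$|\nabla^p\Gamma(x)|\le Ct_+^{-p},\qquad\|\nabla^p\Gamma\nabla^{*p}\|\le Ct_+^{2-2p}.\tag{5}$$

If $t_+\le t'\le W$, summing over $1/t'\le|k|\le1/t_+$ gives the matrix inequality

$$\Gamma(0)\ge\frac{\Delta}{1+\delta}\ln\frac{t'}{t_+}-C.\tag{6}$$

For $s=0$, $\Gamma(0)$ is a scalar equal to $\Delta\ln(t'/t_+)+O(1)$.

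Cut the integral at $L/2,\dots,L^M/2$. This yields covariances $\Gamma_1,\dots,\Gamma_{M+1}$ and independent Gaussian fields $\zeta_1,\dots,\zeta_{M+1}$. For $j\le M$, $\Gamma_j$ has range at most $L^j/2$.

Large fields are controlled by a weight of the recursive type used in ref. 20. For $X\subset\Lambda$ and real $\phi$, let

$$\mathcal N_j(X,\phi)^2=\sum_{p=1}^5L^{2j(p-1)}\sum_{x\in X}|\nabla^p\phi(x)|^2,$$

and let $\mathcal N'_j$ be the same expression without $p=1$. Let $Q_j^X\le2\tau$ be the covariance of $\nabla(\zeta_1+\dots+\zeta_j)$ restricted to $X$. Define

$$G_j(X,\phi)=\exp\Big[\tfrac12(\nabla\phi,A_j^X\nabla\phi)+\tfrac\kappa2\mathcal N_j'(X,\phi)^2\Big],\qquad A_j^X=(\kappa^{-1}-2Q_j^X)^{-1}.$$

**Lemma 1.** *For a small $\kappa$ depending only on $N$ and $T$, we have $e^{\kappa\mathcal N_j^2/2}\le G_j\le e^{\kappa\mathcal N_j^2}$. The weight $G_j$ increases with $X$, and it factorizes over sets at distance at least $L^j$. For $j\le M$,*

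$$\mathbb E\,G_j(X,\phi+\zeta_{j+1})\le e^{|X|/(9L^{2j})}\min\big\{G_{j+1}(X,\phi),\,e^{\kappa\mathcal N_j(X,\phi)^2}\big\}.\tag{7}$$

*Proof.* For small $\kappa$ we have $\kappa\le A_j^X\le2\kappa$. Monotonicity follows because $(v,A_j^Xv)$ is the supremum of $2(v,v')-(v',(\kappa^{-1}-2Q_j^\Lambda)v')$ over $v'$ supported in $X$. Factorization follows from the range of $Q_j$.

For (7), apply the Schwarz inequality to the two factors of $G_j$. The square of the first factor has the exact Gaussian average

$$\det\big[1-2A_j^X(Q_{j+1}^X-Q_j^X)\big]^{-1/2}\,e^{(\nabla\phi,A_{j+1}^X\nabla\phi)}.$$

For the second factor use $\mathcal N_j'(\phi+\zeta)^2\le2\mathcal N_j'(\phi)^2+2\mathcal N_j'(\zeta)^2$ and $\mathcal N_j'\le L^{-1}\mathcal N_{j+1}'$. By (5), the quadratic forms in $\zeta_{j+1}$ that occur have, relative to its covariance, norm at most $C\kappa$ and trace at most $C\kappa|X|L^{-2j}$. Their determinants thus contribute at most $e^{C\kappa|X|L^{-2j}}$. We take $C\kappa\le1/9$. ∎

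Let $\square_j(y)$ be the square of radius $L^j$ about $y$, with $\square_0(y)=\{y\}$. The discrete Sobolev inequality gives

$$L^{jp}|\nabla^p\phi(x)|\le C\mathcal N_j(\square_j(y),\phi),\qquad x\in\square_j(y),\quad1\le p\le3.\tag{8}$$

### B. Polymer Gas

Define the size $n_j(X)$ as the least number of points in a set that is connected by steps of length at most $L^j$ and whose $L^j$-neighborhood contains $X$. Then

$$|X|\le9L^{2j}n_j(X),\qquad n_{j+1}(X)\le1+5n_j(X)/L.\tag{9}$$

For the second bound, walk around a spanning tree of that set and retain every $(L/2)$-th point.

For complex fields let $\|f\|_{j,X}$ be the maximum of $L^{jp}|\nabla^pf(x)|$ over $x\in X$ and $0\le p\le3$. An *activity* at scale $j$ is a family of functions $K(X,\psi)$, one for each nonempty $X\subset\Lambda$, with the following properties.

- $K(X,\psi)$ depends only on $\psi$ within distance 2 of $X$.
- It is holomorphic in the tube $\psi=\phi+f$, with $\phi$ real and $\|f\|_{j,X}<1$.
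- It is unchanged by constant shifts of $\psi$ in $2\pi\mathbb Z^N$ or along $(1,\dots,1)$.
- Like $V$, it obeys $K(X+x,\psi)=K\big(X,\psi(\cdot+x)+bx_1(1,2,\dots,N)\big)$.

Fourier analysis in constant shifts $\alpha$ gives $K=\sum_qK^q$, where

$$K^q(X,\psi+\alpha)=e^{iq\cdot\alpha}K^q(X,\psi),\qquad K^q(X+x,\psi)=e^{ibp(q)x_1}K^q(X,\psi(\cdot+x)).\tag{10}$$

We call $K^0$ the neutral part and $K^c=K-K^0$ the charged part. The norms are

$$\|K(X)\|=\sup_{\phi,f}\frac{|K(X,\phi+f)|}{G_j(X,\phi)},\qquad\|K\|_j=\frac{L^{2j}}{W^2}\sum_Xe^{4n_j(X)}\|K(X)\|.$$

Note that $\|K(X)\|$ is translation invariant and that $\|K^q(X)\|\le\|K(X)\|$. The polymer partition function $\Xi_j[K](\psi)$ is the sum of $\prod_iK(X_i,\psi)$ over families of sets at mutual distance at least $L^j$. The empty family contributes 1.

Now let $j<M$ and $\zeta=\zeta_{j+1}$, and put $m=2\ln L$ and $\lambda=m/L$. Call $X$ *small* if $n_j(X)\le m$. It then lies within distance $mL^j$ of the center $x_X$ of its bounding box, rounded down to a site. Choose even probability weights $w_j$ supported in $|x|\le L^j/2$, with $w_j\le CL^{-2j}$ and $|\nabla w_j|\le CL^{-3j}$.

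We split each polymer into *pieces* $(X,Y)$, with $X\subset Y$:

- A small $X$ gives one piece with $Y=\square_{j+1}(y)$ for each $y$, of weight $w_{j+1}(x_X-y)$.
- Any other $X$ gives the single piece $(X,X)$, of weight 1.

The weights for each $X$ add up to one. Two pieces are adjacent if their $Y$'s are closer than $L^{j+1}$. A *cluster* is a connected family of pieces whose $X$'s are at mutual distance at least $L^j$. Define

$$\mathcal RK(Y,\psi)=\sum_{\text{clusters}:\ \cup_iY_i=Y}\mathbb E\prod_i(\text{weight})_i\,K(X_i,\psi+\zeta).$$

Distinct clusters depend on independent parts of $\zeta$. We therefore have the exact identity

$$\mathbb E\,\Xi_j[K](\psi+\zeta)=\Xi_{j+1}[\mathcal RK](\psi).\tag{11}$$

Every choice above commutes with lattice translations, so $\mathcal RK$ is again an activity. Write $\mathcal R=\mathcal L+\mathcal M$, where the linear map $\mathcal L$ collects the clusters with one piece.

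**Lemma 2.** *If $\|K\|_j\le1/C_L$, then*

$$\|\mathcal MK\|_{j+1}\le C_L\|K\|_j^2,\qquad\|(\mathcal MK)^c\|_{j+1}\le C_L\|K\|_j\|K^c\|_j.$$

*Proof.* Consider a cluster of $k$ pieces, with $n_i=n_j(X_i)$. By Lemma 1, its expectation has norm at most $\prod_ie^{n_i}\|K(X_i)\|$, times the weights. Also $n_{j+1}(Y)\le\sum_i[n_{j+1}(Y_i)+2]$. By (9) this gives $e^{4n_{j+1}(Y)}\le\prod_ie^{12+n_i}$.

Bound the sum over clusters by $1/k!$ times a sum over labelled spanning trees. At most $CL^{2j+2}n_in_{i'}$ translates of piece $i'$ are adjacent to piece $i$. At a vertex of degree $d_i$ use $n_i^{d_i}\le d_i!\,e^{n_i}$. There are $(k-2)!/\prod_i(d_i-1)!$ trees with given degrees. Summing from the leaves inward bounds the $k$-th order by $(CL^2\|K\|_j)^k$, and the sum over $k\ge2$ gives the first estimate.

For the second, note that $\mathcal MK^0$ is neutral. The $k$-th order of $\mathcal MK-\mathcal MK^0$ telescopes into $k$ terms, each with one factor $K^c$. ∎

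### C. Linearized Flow

The neutral terms that do not contract are the local polynomials

$$u(x,\psi)=e+v_1\cdot\nabla\psi(x)+v_2\cdot\nabla^2\psi(x)+\tfrac12\nabla\psi(x)\cdot s\nabla\psi(x),$$

where $\nabla^2$ denotes the array of all second differences. We give them the norm $|u|_j=L^{2j}|e|+L^j|v_1|+|v_2|+|s|$. Let $U_j[u]$ be the activity that equals $\sum_xw_j(x-y)u(x,\psi)$ on $\square_j(y)$ and vanishes on other sets. By (8), $\|U_j[u]\|_j\le C|u|_j$.

**Lemma 3.** *There is a linear map $\Pi_j$ from activities to local polynomials, with $|\Pi_jK|_j\le C\|K^0\|_j$, such that $\mathcal SK=\mathcal LK-U_{j+1}[\Pi_jK]$ satisfies*

$$\|(\mathcal SK)^0\|_{j+1}\le L^{-1/2}\|K^0\|_j,\qquad\|(\mathcal SK)^c\|_{j+1}\le\rho_j\|K^c\|_j.\tag{12}$$

*One may always take $\rho_j=L^{2-\Delta+2\eta}$. If $b\le\pi/N$ and $bL^j\ge L^2$, one may take $\rho_j=L^{-3\eta}$. The map $T_ju=\Pi_jU_j[u]$ is invertible, with $|T_j^{-1}u|_j\le C|u|_j$.*

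*Proof.* **Large sets.** By (7) and (9), a large set of size $n$ gains a factor $L^2e^{4+20n/L-3n}\le e^4L^2e^{-2m}=e^4L^{-2}$ in the norm. This holds for $K^0$ and $K^c$ separately.

**Taylor expansion on small sets.** Fix a small $X$ and a charge $q$. Put $F(\psi)=\mathbb EK^q(X,\psi+\zeta)$ and $c_X=e^{n_j(X)}\|K^q(X)\|$. Let $\square=\square_{j+1}(y)$ belong to a piece of $X$. Let $\psi=\phi+f$ with $\|f\|_{j+1,\square}<1$, and write $\mathcal N=\mathcal N_{j+1}(\square,\phi)$ and $D=1+\mathcal N$.

An error bounded by $\omega\,c_XG_{j+1}(\square,\phi)$ for all such pieces contributes at most $e^4L^2\omega\|K^q\|_j$ to the new norm. We therefore need to estimate $\omega$.

Set $\psi'=\psi-\psi(x_X)$. By (10), $F(\psi)=e^{iq\cdot\psi(x_X)}F(\psi')$, and the prefactor is at most $e^{|q|}$ in modulus. We have $\|f-f(x_X)\|_{j,X}\le C\lambda\le\frac12$, and (8) gives $\mathcal N_j(X,\phi)\le C\lambda\mathcal N$. Hence by (7),

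$$|F(\psi')|\le c_Xe^{C\lambda^2\mathcal N^2}.\tag{13}$$

Write $\psi'=\psi_1+\psi_2+\psi_3$ near $X$, where $\psi_1$ and $\psi_2$ are the first and second order terms of Newton's forward-difference formula at $x_X$. By (8), $\|\psi_p\|_{j,X}\le CD\lambda^p$. The expression

$$u_X=F(0)+F'(0)(\psi_1+\psi_2)+\tfrac12F''(0)(\psi_1,\psi_1)$$

is a local polynomial evaluated at $x_X$. Since $|F|\le c_X$ on the unit ball of $\|\cdot\|_{j,X}$, Cauchy's estimate gives $|u_X|_j\le CL^{2j}n_j(X)^2c_X$. We claim that

$$|F(\psi')-u_X|\le Cc_X(D\lambda)^3e^{C\lambda^2\mathcal N^2}\le C\lambda^3c_XG_{j+1}(\square,\phi).\tag{14}$$

Let $c_1$ be a small constant. If $D\lambda\le c_1$, the function $t\mapsto F(t\psi_1+t^2\psi_2+t^3\psi_3)$ is bounded by $c_X$ for $|t|\le2c_1/(D\lambda)$. Its second-order Taylor polynomial at $t=1$ is $u_X$, so Cauchy's estimate proves the first inequality. If $D\lambda>c_1$, bound $F(\psi')$ by (13) and the terms of $u_X$ separately. The second inequality follows from $G_{j+1}\ge e^{\kappa\mathcal N^2/2}$, since $\lambda$ is small.

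Let $u^q$ be the sum of $u_X$ over small $X$ with $x_X=0$. Then $|u^q|_j\le C\|K^q\|_j$. By (10) and (14), the small sets contribute

$$\sum_xw_{j+1}(x-y)\,e^{ibp(q)x_1+iq\cdot\psi(x)}\,u^q(x,\psi)\tag{15}$$

to $\mathcal LK^q(\square,\psi)$, up to an error of norm $Ce^{|q|}m^3L^{-1}\|K^q\|_j$.

**Neutral part.** Define $\Pi_jK=u^0$. Then (15) is $U_{j+1}[\Pi_jK]$, which proves the first bound in (12). Because $w_j$ is even, direct evaluation gives $T_ju=u+\frac12\mathbb E[\nabla\zeta\cdot s\nabla\zeta]$. The added constant is at most $C|s|L^{-2j}$ by (5), and $T_j^{-1}$ subtracts it.

**Oscillation.** Let $q$ be elementary and $0<b\le\pi/N$. Then $|1-e^{ibp(q)}|\ge2b/\pi$. Sum (15) by parts once in $x_1$. The difference falls on $w_{j+1}$, on $e^{iq\cdot\psi}$ or on $u^q$. By (8), it gains a factor $L^{-j-1}$ in each case, and the total growth in the field is at most $D^3\le CG_{j+1}$. Thus (15) has norm at most $CL^2(bL^{j+1})^{-1}\|K^q\|_j$. For $bL^j\ge L^2$, the elementary charges on small sets therefore contribute at most

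$$Cm^3L^{-1}\|K^c\|_j.\tag{16}$$

**Thermal damping.** For any $q\ne0$ we use a complex translation, as in ref. 17. Let $\zeta'$ be the part of $\zeta$ with covariance $\Gamma'=\Gamma[m^2L^j,L^{j+1}/2]$. By (6), $\Gamma'(0)\ge(\Delta-\eta)\ln L$. Put $\mu=\min(1,3/|q|)$ and $g(x)=\mu\Gamma'(x-x_X)q$. By (5), $g'=g-g(x_X)$ obeys $\|g'\|_{j,X}\le C/m\le\frac14$.

For real $t$, translating $\zeta'$ by $tg$ gives

$$F(\psi')=e^{(it\mu-\frac12t^2\mu^2)\,q\cdot\Gamma'(0)q}\;\mathbb E\big[e^{-t\mu q\cdot\zeta'(x_X)}K^q(X,\psi'+\zeta+tg')\big].$$

The right side is holomorphic for $|t|<2$, so we may set $t=i$. Since $\mu-\mu^2/2\ge\mu/2$, this improves (13) by the factor

$$L^{-\frac12(\Delta-\eta)|q|\min(|q|,3)}.$$

The elementary charges thus contribute at most $CL^{2-\Delta+\eta}\|K^c\|_j$. For all other charges $|q|\min(|q|,3)\ge2\nu$, and their sum converges despite the prefactor $e^{|q|}$. They contribute at most

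$$CL^{2-\nu(\Delta-\eta)}\|K^c\|_j\le CL^{-4\eta}\|K^c\|_j.$$

Adding these bounds to that for large sets gives the first value of $\rho_j$. Using (16) for the elementary charges gives the second. ∎

## IV. $N$ Layers

### A. Array of Josephson Vortices

We now prove part (i). Let $u_0$ be a real local polynomial with quadratic coefficient $s$. Its linear terms sum to zero over the torus. Up to a constant factor, the Boltzmann weight of (1) is therefore

$$e^{-\frac12(\theta,H_s\theta)}\,\Xi_0[K_0](\theta),\qquad K_0(\{x\},\theta)=e^{u_0(x,\theta)+V(x,\theta)}-1,$$

with $K_0=0$ on other sets. We shall choose $u_0$ so that the activities decay. As in ref. 20, we solve for the whole trajectory at once.

Put $\epsilon_j=\epsilon L^{-\eta j}$. Take any real local polynomials $u_0,\dots,u_{M-1}$ with $|u_j|_j\le\epsilon_j$, and put $u_M=0$. Use the covariances belonging to the coefficient $s$ of $u_0$, and define

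$$K_j=U_j[u_j]+R_j,\qquad R_{j+1}=\mathcal SK_j+\mathcal MK_j.\tag{17}$$

The given $K_0$ fixes $R_0$, and expanding the exponential gives $\|R_0^0\|_0\le C(\epsilon^2+z)$ and $\|R_0^c\|_0\le Cz$. We claim that

$$\|R_j^0\|_j\le\epsilon_{j+1},\qquad\|R_j^c\|_j\le\epsilon_j.\tag{18}$$

This holds for $j=0$ if $c$ is small. If it holds up to $j$, then $\|K_j\|_j\le C\epsilon_j$. Since $K_j^c=R_j^c$, Lemmas 2 and 3 give

$$\|R_{j+1}^0\|_{j+1}\le CL^{-1/2}\epsilon_j+C_L\epsilon_j^2\le\epsilon_{j+2},\qquad\|R_{j+1}^c\|_{j+1}\le2\rho_j\|R_j^c\|_j.$$

Let $j_b$ be the first scale with $bL^j\ge L^2$, so that $L^{j_b}<L^3/b$. Up to this scale the charged part may grow, but it stays below $CzL^{(2-\Delta+3\eta)j}$. This is at most $\epsilon_j$ provided that

$$Cz\,(L^3/b)^{2-\Delta+4\eta}\le\epsilon,$$

which is condition (3). Beyond $j_b$ we have $2\rho_j\le L^{-\eta}$. This proves (18).

Now consider the map on sequences

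$$u_j\mapsto T_j^{-1}(u_{j+1}-\Pi_jR_j),\qquad0\le j<M.\tag{19}$$

The image has norm at most $C\epsilon_{j+1}\le\epsilon_j$, so (19) sends a compact convex set of finite dimension into itself.

The map is also continuous. The covariances depend continuously on $s$, and each $R_j$ is built from finitely many Gaussian integrals. Their integrands are uniformly integrable, because for small $\kappa$ the function $e^{\kappa\mathcal N_j^2}$ has a second moment bounded uniformly in $s$. Taylor coefficients inherit continuity through Cauchy's formula.

Brouwer's theorem thus provides a fixed point. There $u_{j+1}=\Pi_jK_j$, so (17) becomes $K_{j+1}=\mathcal RK_j$. We have found an exact trajectory with $\|K_M\|_M\le C\epsilon_M$.

Since $W<8L^{M+1}$, we have $\sum_X\|K_M(X)\|\le C_L\epsilon_M$. For real $\phi$, Lemma 1 then gives

$$|\Xi_M[K_M](\phi)-1|\le C_L\epsilon_M\,G_M(\Lambda,\phi).$$

Let $\alpha$ be uniform on $[0,2\pi)^N$ and let $g$ be a real field. By (11) and (7),

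$$\mathbb E\Big[e^{iq\cdot\alpha}\,\Xi_0[K_0]\Big(\alpha+g+\sum_{j=1}^{M+1}\zeta_j\Big)\Big]=\delta_{q,0}+O\big(C_L\epsilon_Me^{\kappa\mathcal N_M(\Lambda,g)^2}\big).\tag{20}$$

The sum of the $\zeta_j$ equals $\theta'+\bar\zeta$. Here $\theta'$ has covariance $H_s^{-1}$, and $\bar\zeta$ is an independent Gaussian constant of variance at most $CL^{2M}/W^2$. Absorbing $\bar\zeta$ into $\alpha$ shows that the left side of (20) equals $\mathbb E[e^{-iq\cdot\bar\zeta}]\,Z_q(g)$, where

$$Z_q(g)=\mathbb E\big[e^{iq\cdot\alpha}\,\Xi_0[K_0](\alpha+g+\theta')\big].$$

The prefactor is 1 for $q=0$, and it is at least $e^{-C|q|^2}$ in general.

Finally take $g=H_s^{-1}f$. Completing the square gives

$$\big\langle e^{\,iq\cdot\bar\theta+(f,\theta)}\big\rangle=e^{\frac12(f,g)}\,Z_q(g)/Z_0(0).$$

This $g$ is a finite sum of long-wavelength modes, with $|\nabla^pg|=O(W^{-p})$. Hence $\mathcal N_M(\Lambda,g)$ is bounded. Since $\epsilon_M=O(W^{-\eta})$, Eq. (4) follows. ∎

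### B. Zero Field

For part (ii), we first bound $\Psi$ for small complex $z$ and then use monotonicity in $z$. Take $b=0$, and use the covariances with $s=0$.

Repeated application of $\mathcal L$ to the activity $D_0(\{x\})=V(x)$ gives exactly

$$D_j(\square_j(y),\psi)=e^{-\sum_{i\le j}\Gamma_i(0)}\sum_x(w_1*\dots*w_j)(x-y)\,V(x,\psi).$$

Thus $\|D_j\|_j\le Cy_j$, where

$$y_j=|z|L^{2j}e^{-\sum_{i\le j}\Gamma_i(0)},\qquad y_{j+1}\ge C^{-1}L^{2-\Delta}y_j.$$

Let $z_W$ be the value of $|z|$ at which $y_M=\epsilon$. It is of order $W^{\Delta-2}$, and so tends to zero.

Let $|z|\le z_W$. Put $\gamma=2-\Delta+4\eta$, and redefine $\epsilon_j=\epsilon L^{-\gamma(M-j)}$. Since $\gamma<2(2-\Delta)$, we have $y_j^2\le\epsilon\epsilon_j$. This time only the constants are adjusted. Take complex $e_j$ with $L^{2j}|e_j|\le\epsilon_j$ and $e_M=0$, and start from $K_0=e^{e_0+V}-1$.

All activities are now even in $\psi$. Hence $\Pi_jR$ consists of a constant, which we call $\pi_jR$, and a quadratic term. Define

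$$K_j=U_j[e_j]+D_j+R_j,$$

$$R_{j+1}=\mathcal S(U_j[e_j]+R_j)+U_{j+1}[\Pi_jR_j-\pi_jR_j]+\mathcal MK_j.$$

Initially $\|R_0\|_0\le C\epsilon\epsilon_0$. If $\|R_j\|_j\le L^{-\eta}\epsilon_j$, Lemmas 2 and 3 give

$$\|R_{j+1}\|_{j+1}\le CL^{2-\Delta+2\eta}\epsilon_j+C_L\epsilon\epsilon_j\le L^{-\eta}\epsilon_{j+1}.$$

The continuous map $e_j\mapsto e_{j+1}-\pi_jR_j$ preserves the allowed set, because $\gamma<2$ implies $L^{-2}\epsilon_{j+1}+CL^{-\eta}\epsilon_j\le\epsilon_j$. At a fixed point, $K_{j+1}=\mathcal RK_j$ and $\|K_M\|_M\le C\epsilon$.

Equation (20) therefore holds with $g=0$. The partition function has no zeros for $|z|\le z_W$, and $\Psi(z)$ is analytic and bounded by a constant $C$ in that disc.

Let $q$ now be the charge in (2). The Taylor series of $\Psi$ starts at second order, where one Josephson term from each of the two gaps neutralizes $q$. For any $b$, the coefficient of $z^2$ is

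$$\Psi_2=\frac{W^2}4\sum_x\cos(bx_1)\,e^{-2\mathcal G(0)-\mathcal G(x)},\tag{21}$$

where $\mathcal G=H_0^{-1}$ has zero mean and $\mathcal G(0)=\Delta\ln W+O(1)$.

For $b=0$, Jensen's inequality gives $\Psi_2\ge\frac14W^4e^{-2\mathcal G(0)}$. Hence $\Psi_2z_W^2\ge c_0$, with $c_0>0$ independent of $W$. By Cauchy's estimate,

$$\Psi(tz_W)\ge c_0t^2-Ct^3\ge c_0t^2/2$$

for a small fixed $t>0$.

Last, $\Psi$ increases with $z\ge0$ by Ginibre's argument.$^{21}$ Write two independent copies of the free field as $\chi\pm\chi'$, with $\chi$ and $\chi'$ independent and identically distributed. Then $d\Psi/dz$ is a positive multiple of a sum of terms

$$\mathbb E\Big[I(\chi)I(\chi')\exp\Big(2z\sum_{x,l}\cos(\chi_{l+1}-\chi_l)\cos(\chi'_{l+1}-\chi'_l)\Big)\Big],$$

where $I(\chi)=\sin(q\cdot\bar\chi)\sin[\chi_{l'+1}(x')-\chi_{l'}(x')]$. Expanding the exponential yields a sum of squares. Any fixed $z>0$ exceeds $tz_W$ for large $W$, so $\Psi(z)\ge c_0t^2/2$. ∎

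## V. Phenomenology

We first express (3) in physical terms. The renormalized Josephson length is the scale at which $y_j$ reaches unity, $\lambda_J\sim az^{-1/(2-\Delta)}$. With the cross-over field $B_*^\parallel\sim\Phi_0/\lambda_Jd$ of ref. 12, the layers are decoupled for

$$\text{const}\times B_*^\parallel\Big(\frac{\lambda_J}a\Big)^{\eta'}\le B_\parallel\le\frac{\Phi_0}{2Nda},\qquad\eta'=\frac{4\eta}{2-\Delta+4\eta}.\tag{22}$$

The exponent $\eta'$ may be taken as small as we wish, at the cost of a larger constant. If $a$ is of the order of the coherence length, the upper limit is of the order of the parallel critical field of the film. At weak coupling the range (22) is wide, and it covers most of the mixed phase above the cross-over.

Equation (4) describes the state in this range. The averaged phases are independent and uniformly distributed, so no relative displacement of the vortex rows is preferred. For any vector $\sigma\in\mathbb R^N$, the longest-wavelength modes obey

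$$\frac{1-o(1)}{1+\delta}\,\frac{\tau|\sigma|^2}{\hat k^2}\le\langle|\sigma\cdot\theta_k|^2\rangle\le\frac{1+o(1)}{1-\delta}\,\frac{\tau|\sigma|^2}{\hat k^2}.$$

This includes the shear mode $\sigma=(1,-2,1)$, which would be massive in a vortex lattice. All that remains of the Josephson coupling is a small correction $s$ to the rigidities.

Perturbation theory indicates that the temperature range cannot be widened, although we do not prove this. For small $b>0$, the sum in (21) involves the Fourier transform of $|x|^\Delta$, which is negative and proportional to $b^{-2-\Delta}$. Hence $\Psi_2\propto-W^{2-3\Delta}$. This diverges precisely below $T_*/3$, with the sign that favors staggered rows. For $N\ge4$, the non-oscillating charge $(1,-1,-1,1)$ becomes relevant below $T_*/2$.

## VI. Discussion

In summary, an LD film with three or more weakly coupled layers is ordered in zero field and decoupled at high parallel field, at every temperature between $T_*/\nu$ and $T_*$. Its decoupling temperature therefore depends on the field, contrary to the conjecture of ref. 12. The weakest-link argument has a sound basis in zero field, where Ginibre's inequality shows that adding junctions can only increase phase correlations. In a field that inequality is lost. A double layer also has no shear mode, and so cannot display the transition found here.

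Several questions remain open. We have not located the transition between zero field and the range (22), nor proved shear order at high field below $T_*/\nu$. Our constants depend on $N$, so the bulk limit is not covered. Equation (4) concerns wavelengths comparable to the size of the film, at equal flux through each gap.

Finally, the theorem is a statement about the LD functional (1), which contains no pancake vortices. In the underlying $XY$ model, those vortices unbind in an isolated layer near $T_*/8$, which is below $T_*/\nu$. The result is thus consistent with the conclusion of Korshunov and Larkin$^7$ that weakly coupled layers do not decouple while they still superconduct. It applies to the regime just below $T_*$ for which (1) was proposed in ref. 12.
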